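\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Conformal mappings and general string equations]{Conformal mappings and general string equations of the dispersionless Toda hierarchy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teo showed that a function $\mH(z_1,z_2)$ with non-vanishing mixed derivative defines time variables on the space of pairs of conformal mappings, that the resulting flows solve the dispersionless Toda hierarchy, and that their tau function has an explicit integral formula. In this article we give a short proof of this theorem. Every variation of a pair is recorded by a single one-form on the unit circle. Stokes' formula and one residue computation then give the derivatives of all the moments, and the tau function is obtained by transposing a logarithmic kernel. The Lax equations are proved without the tau function. We also derive the classification of solutions and the restriction to Zabrodin's flows.
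\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the main result of Teo \cite{T2}, which realizes the non-degenerate solutions of the dispersionless Toda hierarchy as flows of pairs of conformal mappings and computes their tau functions.

The unknowns of the hierarchy \cite{TT} are two series
\begin{equation}\label{L}
\mL=bw+u_0+u_1w^{-1}+\cdots,\qquad \tilde\mL=b^{-1}w+\tilde u_2w^2+\cdots,
\end{equation}
whose coefficients depend on times $t_n$, $n\in\Z$. With $\pa_n=\pa/\pa t_n$, the equations are
\begin{equation}\label{Lax}
\pa_n\mL=\{\mB_n,\mL\},\qquad \pa_n\tilde\mL=\{\mB_n,\tilde\mL\},\qquad
\{P,Q\}=w\,(P'\,\pa_0Q-Q'\,\pa_0P).
\end{equation}
A prime denotes $\pa/\pa w$. The Hamiltonians are $\mB_0=\log w$ and, for $n\geq1$,
\[
\mB_n=(\mL^n)_{>0}+\tfrac12(\mL^n)_0,\qquad
\mB_{-n}=(\tilde\mL^{-n})_{<0}+\tfrac12(\tilde\mL^{-n})_0,
\]
where the subscripts select powers of $w$.

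Wiegmann and Zabrodin \cite{WZ} found that the exterior Riemann map of a curve solves \eqref{Lax} when the harmonic moments are taken as times. Zabrodin \cite{Z} allowed moments with an arbitrary density; see also \cite{NZ}. Teo replaced the curve by a pair of independent conformal mappings, first for $\mH=z_1/z_2$ in \cite{T1} and then for general $\mH$ in \cite{T2}. The proof in \cite{T2} differentiates four Cauchy transforms and compares them, case by case, with the expansions of the Faber polynomials. It then differentiates the function $v_0$ and each of the three terms of the tau function, and it extracts the Lax equations from the third derivatives of $\log\tau$. The extension to the universal Whitham hierarchy in \cite{TTT} follows a similar plan.

In this paper we attach to a variation $X$ of the pair $(g,f)$ the one-form
\[
\sigma_X=\pa_{z_1}\pa_{z_2}\mH(g,f)\,(Xf\,dg-Xg\,df)
\]
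on the unit circle. The $n$-th flow is $\sigma_X=d\mB_n$. We write the variation of each quantity as the integral of a function against $\sigma_X$, and one residue computation (Lemma \ref{res}) reads off all its partial derivatives from that function. The Cauchy transforms, the Faber expansions and the third derivatives are no longer needed. The argument works directly for mappings that are only $C^1$ on the boundary.

The vector fields and the formulas for $t_n$, $v_n$ and $\tau$ are Teo's, and several ideas in the proof also have earlier sources. The form $\sigma_X$ is a complex version of the normal displacement of a boundary, which is used in \cite{MWZ,NZ}. For a single curve the tau function is known to be a logarithmic energy \cite{KKMWZ,Z}. Logarithmic potentials on contours, and a relation of the type \eqref{jump} between them, were used by Bertola \cite{B} for the two-matrix model, which corresponds to $\mH=z_1/z_2$. The separation of positive and negative powers in Proposition \ref{pLax} is standard \cite{TT}.

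\section{Grunsky coefficients and periods of loops}

We collect the notation and the one general formula that we need. Let $G(z)=z/b+O(1)$ be univalent near $\infty$ and $F(z)=bz+O(z^2)$ univalent near $0$. Their Grunsky coefficients $b_{m,n}=b_{n,m}$ are defined by $b_{0,0}=-\log b$ and
\begin{equation}\label{Gr}
\begin{split}
\log\frac{G(z)-G(\zeta)}{z-\zeta}&=b_{0,0}-\sum_{m,n\geq1}b_{m,n}z^{-m}\zeta^{-n},\\
\log\frac{G(z)-F(\zeta)}{z}&=b_{0,0}-\sum_{m\geq1,\,n\geq0}b_{m,-n}z^{-m}\zeta^{n},\\
\log\frac{F(z)-F(\zeta)}{z-\zeta}&=-\sum_{m,n\geq0}b_{-m,-n}z^{m}\zeta^{n}.
\end{split}
\end{equation}

For a one-form $\alpha$ on the unit circle put $\la\alpha\ra=\frac1{2\pi i}\oint_{S^1}\alpha$. Let $\mH$ be holomorphic on $(\C\setminus\{0\})^2$. We denote its partial derivatives by $\mH_1$, $\mH_2$, $\mH_{12}$, and set
\[
\omega=\mH_{12}\,dz_2\wedge dz_1=d(\mH_1dz_1)=-d(\mH_2dz_2).
\]
The following is Stokes' formula in infinitesimal form.

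\begin{lemma}\label{stokes}
Let $\gamma=(g,f):S^1\to(\C\setminus\{0\})^2$ be a $C^1$ loop that depends on a real parameter $s$, continuously differentiably in the $C^1$ norm. Let $\alpha$ be a holomorphic one-form near the loop (or a branch of one, single-valued along the loop) with $d\alpha=\varphi\,\omega$. Then
\[
\frac{d}{ds}\la\gamma^*\alpha\ra=\la\varphi(g,f)\,\sigma\ra,\qquad
\sigma=\mH_{12}(g,f)\,(\dot f\,dg-\dot g\,df),
\]
where the dot denotes $d/ds$.
\end{lemma}

\begin{proof}
For $\alpha=A_1dz_1+A_2dz_2$ the chain rule gives
\[
\frac{d}{ds}\gamma^*\alpha=d(A_1\dot g+A_2\dot f)+(\pa_{z_2}A_1-\pa_{z_1}A_2)(\dot f\,dg-\dot g\,df),
\]
and the exact term integrates to zero.
\end{proof}

\section{General solutions of the hierarchy}

This section explains where $\mH$ comes from. It is not used in the proof of Theorem \ref{main}. The Orlov--Schulman functions of a solution are series
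\begin{equation}\label{M}
\mM=t_0+\sum_{n\geq1}\bigl(nt_n\mL^n+v_n\mL^{-n}\bigr),\qquad
\tilde\mM=t_0-\sum_{n\geq1}\bigl(nt_{-n}\tilde\mL^{-n}+v_{-n}\tilde\mL^{n}\bigr)
\end{equation}
that obey the same Lax equations, together with $\{\mL,\mM\}=\mL$ and $\{\tilde\mL,\tilde\mM\}=\tilde\mL$. Like \cite{T2}, we start from the theorem of Takasaki and Takebe \cite[\S2.5]{TT}: series \eqref{L}, \eqref{M} form a solution with its Orlov--Schulman functions if and only if
\begin{equation}\label{RH}
\tilde\mL=U(\mL,\mM),\qquad\tilde\mM=V(\mL,\mM)
\end{equation}
for some functions $U(w,t_0)$, $V(w,t_0)$ with $\{U,V\}=U$. As in \cite{T2}, the classification is local.

\begin{proposition}
If $\{\mL,\tilde\mL\}\neq0$, there is a function $\mH$ with $\mH_{12}\neq0$ such that
\[
\mM=\mL\,\mH_1(\mL,\tilde\mL),\qquad \tilde\mM=-\tilde\mL\,\mH_2(\mL,\tilde\mL),
\]
and $\{\mL,\tilde\mL\}=1/\mH_{12}(\mL,\tilde\mL)$. If $\{\mL,\tilde\mL\}\equiv0$, there are functions $U$, $U_1$ of one variable with $U'\neq0$ such that
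\[
\tilde\mL=U(\mL),\qquad \tilde\mM=\frac{U(\mL)}{\mL U'(\mL)}\,\mM+U_1(\mL).
\]
Conversely, series \eqref{L}, \eqref{M} satisfying either pair of displayed relations form a solution.
\end{proposition}

\begin{proof}
Use \eqref{RH} to regard $\theta=\mM\,d\mL/\mL-\tilde\mM\,d\tilde\mL/\tilde\mL$ as a one-form in the two variables $\mL,\mM$. The condition $\{U,V\}=U$ says that $d\theta=0$. Also $\{\mL,\tilde\mL\}=\mL\,\pa U/\pa\mM$.

If this bracket is not zero, take $\mL,\tilde\mL$ as variables and write $\theta=d\mH$. Then $\mL=\{\mL,\mM\}=\mL\,\mH_{12}\{\mL,\tilde\mL\}$. If it vanishes identically, then $U$ depends only on $\mL$, and $U'\neq0$ because $\{U,V\}\neq0$. Now $\theta=(\mM/\mL-\tilde\mM U'/U)\,d\mL$ is closed exactly when its coefficient depends only on $\mL$.

Conversely, either pair of relations can be solved in the form \eqref{RH}, and it makes $\theta$ closed.
\end{proof}

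\section{The flows on pairs of conformal mappings}

\subsection{Definitions and the main theorem}
Let $\Del$ be the unit disc and $\Del^*$ its exterior, including $\infty$. The space $\fD$ consists of the pairs of univalent functions
\[
g(w)=bw+O(1)\ \text{ on }\Del^*,\qquad f(w)=b^{-1}w+O(w^2)\ \text{ on }\Del
\]
that extend injectively and in a $C^1$ manner to $S^1$, with $g$, $g'$, $f'$ nowhere zero. (Non-vanishing on $S^1$ is implicit in \cite{T2}, where one divides by these functions.) We give $\fD$ the topology of $C^1(S^1)$. We form $\mB_n$ from $(\mL,\tilde\mL)=(g,f)$, and $b_{m,n}$ from the inverse functions $G=g^{-1}$, $F=f^{-1}$.

Choose $\log b$ locally on $\fD$. This fixes the branches
\[
\ell=\log(g/w),\quad\ell(\infty)=\log b,\qquad \tilde\ell=\log(f/w),\quad\tilde\ell(0)=-\log b,
\]
and $\log(g/f)=\ell-\tilde\ell$. On $S^1$ put
\[
h=\mH(g,f),\qquad\lambda=\mH_1(g,f)\,dg,\qquad\mu=\mH_2(g,f)\,df,\qquad\text{so that }\lambda+\mu=dh.
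\]
In this notation Teo's moments are, for $n\geq1$,
\begin{equation}\label{tv}
\begin{aligned}
t_n&=\tfrac1n\la g^{-n}\lambda\ra,& t_{-n}&=\tfrac1n\la f^{n}\mu\ra,& t_0&=\la\lambda\ra=-\la\mu\ra,\\
v_n&=\la g^n\lambda\ra,& v_{-n}&=\la f^{-n}\mu\ra,& v_0&=\la\ell\lambda+\tilde\ell\mu-h\,dw/w\ra.
\end{aligned}
\end{equation}
Define $\Phi$ on $g(\Del^*)$ and $\Psi$ on $f(\Del)$ by
\[
\Phi(z)=-\la\log(1-g/z)\,\lambda\ra,\qquad\Psi(z)=-\la\log(1-z/f)\,\mu\ra,
\]
with the branches that vanish at $z=\infty$ and $z=0$ respectively. Their expansions at these points are $\sum_{n\geq1} v_nz^{-n}/n$ and $\sum_{n\geq1} v_{-n}z^n/n$. Both functions are continuous up to the boundary, as \eqref{K} below shows.

Let $J$ be a holomorphic one-form with $dJ=-2\mH\omega$. Teo's choice is $J=J_1dz_1+J_2dz_2$ with $-\pa_{z_2}J_1=\pa_{z_1}J_2=\mH\mH_{12}$. (A suitable $J$ always exists on the covering with coordinates $\log(z_1/z_2)$ and $z_2$, by integration in the first coordinate, and the loop $\gamma=(g,f)$ lifts to this covering.) Set
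\begin{equation}\label{tau}
\log\fT=\tfrac12t_0v_0+\tfrac12\la\Phi(g)\lambda+\Psi(f)\mu\ra+\tfrac14\la\gamma^*J\ra,\qquad\tau=|\fT|^2 .
\end{equation}

The vector fields of \cite{T2} are built from Fourier projections of continuous functions, so their components are in general only square integrable on $S^1$. Accordingly, a \emph{tangent vector} $X$ at $(g,f)$ is a pair
\[
Xg=wg'\xi_-,\qquad Xf=wf'\xi_+,\qquad \xi_-(\infty)+\xi_+(0)=0,
\]
with $\xi_-$ and $\xi_+$ in the Hardy spaces $H^2(\Del^*)$ and $H^2(\Del)$. The last condition linearizes $g'(\infty)f'(0)=1$. Velocities of $C^1$ paths in $\fD$ are dense in this space. Indeed, univalence survives $C^1$-small perturbations, so they include all $X$ with Laurent polynomial components. Put
\begin{equation}\label{sigma}
\sigma_X=\mH_{12}(g,f)\,(Xf\,dg-Xg\,df)=\mH_{12}(g,f)\,g'f'w\,(\xi_+-\xi_-)\,dw .
\end{equation}
We say that a function $E$ on $\fD$ has \emph{gradient} $\varphi$, a continuous function on $S^1$ depending on the pair, if $dE/ds=\la\varphi\,\sigma_{\dot\gamma}\ra$ along every $C^1$ path. The differential of $E$ then has a unique continuous extension to all tangent vectors, namely $XE=\la\varphi\,\sigma_X\ra$.

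\begin{theorem}[Teo]\label{main}
The following hold on the open subset of $\fD$ where $\mH_{12}(g,f)$ has no zero on $S^1$, and so on all of $\fD$ if $\mH_{12}$ never vanishes.
\begin{enumerate}
\item[(i)] There are unique vector fields $\pa_n$, $n\in\Z$, with $\pa_nt_m=\delta_{n,m}$. They are linearly independent and span a dense subspace of each tangent space.
\item[(ii)] $\pa_nv_m=-|mn|\,b_{m,n}$ for $mn\neq0$, $\ \pa_0v_n=\pa_nv_0=|n|\,b_{n,0}$ for $n\neq0$, and $\pa_0v_0=-2b_{0,0}$.
\item[(iii)] $\pa_n\log\fT=v_n$ for all $n$. Hence $\pa\log\tau/\pa t_n=v_n$ and $\pa\log\tau/\pa\bar t_n=\bar v_n$.
\item[(iv)] The pair $(g,f)$ satisfies the Lax equations \eqref{Lax} and the string equation $\{g,f\}=1/\mH_{12}(g,f)$.
\end{enumerate}
\end{theorem}

Part (i) is the sense in which the $t_n$ are shown to be local coordinates in \cite{T2}. We prove the four parts in order.

\subsection{The time variables}
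Each $L^2$ function on $S^1$ equals $\xi_+-\xi_-$ for exactly one pair with $\xi_-(\infty)+\xi_+(0)=0$: split its Fourier series and share the constant term equally. By \eqref{sigma}, the map $X\mapsto\sigma_X$ is therefore an isomorphism from the tangent space onto the square integrable one-forms on $S^1$. We define $\pa_n$ by
\begin{equation}\label{dn}
\sigma_{\pa_n}=d\mB_n .
\end{equation}

\begin{lemma}\label{res}
Suppose that $E$ has gradient $c_0+A(g)+C(f)$, where $A$ and $C$ are holomorphic on $g(\Del^*)$ and $f(\Del)$, continuous up to the boundary, and
\[
A(z)=\sum_{n\geq1}\frac{c_n}{n}z^{-n}\ \text{ near }\infty,\qquad
C(z)=\sum_{n\leq-1}\frac{c_n}{n}z^{-n}\ \text{ near }0 .
\]
Then $\pa_nE=c_n$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
We must evaluate $\la(c_0+A(g)+C(f))\,d\mB_n\ra$. For $n=0$ it is $c_0$, by the mean value property. For $n\geq1$, $\mB_n$ is a polynomial, so $c_0+C(f)$ contributes nothing. Since $\mB_n-g^n$ is holomorphic on $\Del^*$, what remains is $\la A(g)\,d(g^n)\ra=c_n$. For $n\leq-1$, exchanging the two discs gives $\la C(f)\,d(f^n)\ra=c_n$.
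\end{proof}

By Lemma \ref{stokes}, for $k$ holomorphic near the relevant curve,
\begin{equation}\label{grad}
\la k(g)\lambda\ra\ \text{ has gradient }\ k(g),\qquad \la k(f)\mu\ra\ \text{ has gradient }\ -k(f).
\end{equation}

\begin{proposition}
Part {\rm(i)} holds.
\end{proposition}

\begin{proof}
By \eqref{grad}, the gradient of $t_m$ is $g^{-m}/m$, $1$ or $f^{-m}/m$, according as $m>0$, $m=0$ or $m<0$. Lemma \ref{res} gives $\pa_nt_m=\delta_{n,m}$, and independence follows. The forms $d\mB_n$ span all Laurent polynomial one-forms, which are dense.

For uniqueness, let $Xt_m=0$ for all $m$. Then $\sigma_X$ annihilates all polynomials in $1/g$ and all polynomials in $f$. By Walsh's theorem \cite{W}, a function continuous on a closed Jordan domain and holomorphic inside is a uniform limit of polynomials. Hence $\sigma_X$ annihilates $w^{-k}$ and $w^k$ for every $k\geq0$, and $X=0$.
\end{proof}

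\subsection{The functions $v_n$}
Substituting $\mu=dh-\lambda$ in \eqref{tv} and integrating by parts gives $v_0=\la\log(g/f)\,\lambda-h\,df/f\ra$. Since
\[
d\Bigl(\log\frac{z_1}{z_2}\;\mH_1\,dz_1-\mH\,\frac{dz_2}{z_2}\Bigr)=\log\frac{z_1}{z_2}\;\omega,
\]
Lemma \ref{stokes} shows that
\begin{equation}\label{gradv0}
v_0\ \text{ has gradient }\ \log(g/f).
\end{equation}

\begin{proposition}
Part {\rm(ii)} holds.
\end{proposition}

\begin{proof}
Use \eqref{grad}, \eqref{gradv0} and $G(g)=w=F(f)$. For fixed large $z$, the gradient of $\Phi(z)=\sum_{m\ge1} v_mz^{-m}/m$ is
\[
-\log\Bigl(1-\frac gz\Bigr)=\log\frac{G(z)-G(g)}{z-g}-\log\frac{G(z)-F(f)}{z}.
\]
For fixed small $z$, the gradient of $v_0-\Psi(z)=v_0-\sum_{m\ge1} v_{-m}z^m/m$ is
\[
\log\frac{g}{f-z}=\log\frac{F(f)-F(z)}{f-z}-\log\frac{G(g)-F(z)}{g}.
\]
Both right sides have the form required by Lemma \ref{res}, and their coefficients are listed in \eqref{Gr}. Comparing powers of $z$ gives (ii).
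\end{proof}

\subsection{The tau function}
In view of Lemma \ref{res} and the expansions of $\Phi$ and $\Psi$, the next proposition gives $\pa_n\log\fT=v_n$. The assertion on $\tau$ follows because $X\mapsto X\log\fT$ is complex linear. This will prove part (iii).

\begin{proposition}\label{ptau}
The function $\log\fT$ has gradient $v_0+\Phi(g)-\Psi(f)$.
\end{proposition}

\begin{proof}
The difference quotients $(g(w)-g(u))/(w-u)$ and $(f(w)-f(u))/(w-u)$ are continuous and nowhere zero on $\overline{\Del^*}\times\overline{\Del^*}$ and $\overline\Del\times\overline\Del$. So they have continuous symmetric logarithms $\Gamma$ and $\tilde\Gamma$, with $\Gamma(\infty,\infty)=\log b=-\tilde\Gamma(0,0)$. For $u\in S^1$ put
\begin{equation}\label{K}
\begin{aligned}
K(w,u)&=-\log\Bigl(1-\frac{g(u)}{g(w)}\Bigr)=\ell(w)-\Gamma(w,u)-\log\Bigl(1-\frac uw\Bigr),&&|w|\geq1,\\
\tilde K(w,u)&=-\log\Bigl(1-\frac{f(w)}{f(u)}\Bigr)=\tilde\ell(u)-\tilde\Gamma(w,u)-\log\Bigl(1-\frac wu\Bigr),&&|w|\leq1.
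\end{aligned}
\end{equation}
These kernels depend continuously on $w$ as elements of $L^1(S^1)$, and
\[
\Phi(g(w))=\la K(w,\cdot)\lambda\ra,\qquad\Psi(f(w))=\la\tilde K(w,\cdot)\mu\ra .
\]
On $S^1$ define the transposed potentials $\Phi^*(w)=\la K(\cdot,w)\lambda\ra$ and $\Psi^*(w)=\la\tilde K(\cdot,w)\mu\ra$.

We first claim that
\begin{equation}\label{Q}
\la\Phi(g)\lambda\ra\ \text{ has gradient }\ \Phi(g)+\Phi^*,\qquad
\la\Psi(f)\mu\ra\ \text{ has gradient }\ -\Psi(f)-\Psi^* .
\end{equation}
The first function is the double integral $\la\la K(w,u)\lambda(w)\lambda(u)\ra\ra$. To separate the two contours, take $\rho>1$ and let $\lambda_\rho$, $\sigma_\rho$ be the forms $\lambda$, $\sigma$ of the loop $(g(\rho w),f(w))$. The kernel $K(\rho w,u)$ is a holomorphic function of the distinct points $g(\rho w)$ and $g(u)$. Thus Lemma \ref{stokes} applies to each of the two loops, and along any $C^1$ path
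\[
\frac d{ds}\la\la K(\rho w,u)\,\lambda_\rho(w)\lambda(u)\ra\ra
=\la\la K(\rho w,u)\,\bigl(\sigma_\rho(w)\lambda(u)+\lambda_\rho(w)\sigma(u)\bigr)\ra\ra .
\]
As $\rho\downarrow1$, the kernel converges in $L^1(S^1\times S^1)$ by \eqref{K}, and $\lambda_\rho\to\lambda$, $\sigma_\rho\to\sigma$ uniformly. These limits are locally uniform in $s$, so the formula holds for $\rho=1$. This is the first half of \eqref{Q}. The loop $(g(w),f(w/\rho))$ gives the second half, with the sign of \eqref{grad}.

Next we compare each kernel with its transpose. The symmetric terms $\Gamma$, $\tilde\Gamma$ cancel, so on $S^1\times S^1$
\begin{align*}
K(u,w)-K(w,u)&=\ell(u)-\ell(w)+\kappa(w,u),\\
\tilde K(w,u)-\tilde K(u,w)&=\tilde\ell(u)-\tilde\ell(w)+\kappa(w,u),
\end{align*}
where $\kappa(w,u)=\sum_{n\neq0}(w/u)^n/n$. This kernel inverts $d$, that is, $\la\kappa(w,\cdot)\,dh\ra=h(w)-\la h\,du/u\ra$. Integrate the first identity against $\lambda(u)$ and the second against $\mu(u)$, and add. By $\lambda+\mu=dh$ and \eqref{tv},
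\begin{equation}\label{jump}
\Phi^*-\Psi^*=\Phi(g)-\Psi(f)+v_0+h-t_0\log(g/f).
\end{equation}

Finally, $\la\gamma^*J\ra$ has gradient $-2h$ by Lemma \ref{stokes}. Together with \eqref{gradv0} and \eqref{Q}, this shows that $2\log\fT$ has gradient
\[
v_0+t_0\log(g/f)+\Phi(g)+\Phi^*-\Psi(f)-\Psi^*-h,
\]
which equals $2\bigl(v_0+\Phi(g)-\Psi(f)\bigr)$ by \eqref{jump}.
\end{proof}

\subsection{The Lax equations}
The coefficients of $\mB_n$ are polynomials in $b^{\pm1}$ and the coefficients of $g$ and $f$. So $\pa_0\mB_n$, and with it the brackets in \eqref{Lax}, are well defined.

\begin{proposition}\label{pLax}
Part {\rm(iv)} holds.
\end{proposition}

\begin{proof}
The equation $\sigma_{\pa_0}=dw/w$ is the string equation, and the Lax equations for $n=0$ are trivial. For $n\neq0$ let $Y=(\{\mB_n,g\},\{\mB_n,f\})$. The terms containing $\pa_0\mB_n$ cancel in $\sigma_Y$, leaving
\[
\sigma_Y=w\mB_n'\,\sigma_{\pa_0}=d\mB_n .
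\]
By \eqref{dn}, it suffices to check that $Y$ is a tangent vector. Put
\[
(R_-,R_+)=(\mB_n-g^n,\ \mB_n)\ \text{ if }n>0,\qquad (R_-,R_+)=(\mB_n,\ \mB_n-f^n)\ \text{ if }n<0 .
\]
Then $R_-$ is holomorphic on $\Del^*$ and $R_+$ on $\Del$. The factor $\frac12$ in $\mB_n$ gives $R_-(\infty)+R_+(0)=0$ identically on $\fD$. If $\xi_\pm$ are the components of $\pa_0$, then
\[
Yg=\{R_-,g\}=wg'\,(wR_-'\xi_--\pa_0R_-),\qquad Yf=\{R_+,f\}=wf'\,(wR_+'\xi_+-\pa_0R_+).
\]
The two expressions in parentheses lie in $H^2(\Del^*)$ and $H^2(\Del)$. Their values at $\infty$ and $0$ add up to $-\pa_0\bigl(R_-(\infty)+R_+(0)\bigr)=0$. Hence $Y=\pa_n$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Restriction to real subspaces}

In this section we take $b>0$, which can be arranged by $w\mapsto-w$, and $\log b$ real.

Suppose first that $\mH$ is real for real arguments and that $g,f$ have real coefficients. Then the moments \eqref{tv} are real. Equation \eqref{dn} is invariant under conjugation of coefficients, so its unique solution $\pa_n$ has real coefficients. The flows are therefore tangent to the subspace of real pairs.

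Now let $\Sigma\subset\fD$ be defined by $f(w)=1/\overline{g(1/\bar w)}$, and suppose that $\mU(z,\bar z)=\mH(z,1/\bar z)$ is real. On $S^1$ we then have $f=1/\bar g$, $\tilde\ell=-\bar\ell$, $\mu=\bar\lambda$ and $\mB_{-n}=\overline{\mB_n}$ for $n\geq1$. Since $\la\bar\alpha\ra=-\overline{\la\alpha\ra}$, the moments $t_0$, $v_0$ are real and, for $n\geq1$,
\[
t_{-n}=-\bar t_n,\qquad v_{-n}=-\bar v_n,\qquad t_n=\frac1{2\pi in}\oint_{g(S^1)}z^{-n}\,\pa_z\mU\,dz .
\]
These are the times of Zabrodin \cite{Z}.

\begin{proposition}
The vector fields $\pa_0$ and $c\,\pa_n-\bar c\,\pa_{-n}$, for $c\in\C$ and $n\geq1$, are tangent to $\Sigma$. On $\Sigma$,
\[
\frac{\pa g}{\pa t_n}=\{\mB_n,g\},\qquad\frac{\pa g}{\pa\bar t_n}=-\{\mB_{-n},g\},\qquad\{g,1/f\}=\frac1{\pa_z\pa_{\bar z}\mU}.
\]
The function $\log\fT$ is real up to a locally constant term, and its derivatives with respect to $t_0$, $t_n$, $\bar t_n$ are $v_0$, $v_n$, $\bar v_n$.
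\end{proposition}

\begin{proof}
On $S^1$ we have $wf'=\overline{wg'}/\bar g^2$ and $\mH_{12}=-\bar g^2\,\pa_z\pa_{\bar z}\mU$. The tangency condition $Xf=-\overline{Xg}/\bar g^2$ therefore reads $\xi_+=-\bar\xi_-$, which holds exactly when $\xi_+-\xi_-$ is real. Moreover
\[
\sigma_X=-\pa_z\pa_{\bar z}\mU\;|g'|^2\,(\xi_+-\xi_-)\,dw/w .
\]
So $X$ is tangent to $\Sigma$ if and only if $\sigma_X$ is purely imaginary. The forms $dw/w$ and $c\,d\mB_n-\bar c\,d\mB_{-n}$ have this property.

It follows that $\pa/\pa t_n=\pa_n$ and $\pa/\pa\bar t_n=-\pa_{-n}$ on $\Sigma$, and all the equations follow from Theorem \ref{main}. The gradient of $\log\fT$ is the real function $v_0+2\operatorname{Re}\Phi(g)$, so $X\log\fT$ is real for every $X$ tangent to $\Sigma$.
\end{proof}

\section{A special case}

As a check of the normalizations, take $\mH=z_1/z_2$, for which $J=-\mH\mH_1\,dz_1$ is admissible. For $(g,f)=(bw,w/b)$ one finds $t_0=b^2$, $v_0=t_0\log t_0-t_0$, $\Phi=\Psi=0$ and $\la\gamma^*J\ra=-t_0^2$. Formula \eqref{tau} gives
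\[
\log\fT=\tfrac12t_0^2\log t_0-\tfrac34t_0^2,
\]
the familiar free energy of a disc, and its derivative in $t_0$ is $v_0$.

\end{document}
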